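\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\newcommand{\spe}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremLET}{Theorem}
\renewcommand{\thetheoremLET}{\Alph{theoremLET}}
\newtheorem{corollaryLET}[theoremLET]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
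\newtheorem{definitionLET}[theoremLET]{Definition}

\title{A Nullstellensatz for clarified Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Nullstellensatzian clarified $G$-Tambara functors for every finite group $G$, solving a problem of Wisdom. They are the fixed-point Tambara functors of those $G$-Galois extensions of rings which satisfy two conditions in one variable and one condition on the Zariski topology. When $G$ is nontrivial none of them is field-like, contrary to a conjecture of Wisdom. Instead, the closed points of the Nakaoka spectrum form a hereditarily indecomposable continuum whose profinite fundamental group is the universal Frattini cover of $G$. We construct continuum many countable examples and show that the class is not first-order axiomatizable.
\end{abstract}

\maketitle
\tableofcontents

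\section{Introduction}

Tambara functors \cite{Tam93} are the commutative rings of equivariant algebra. For a finite group $G$, a $G$-Tambara functor $R$ has a ring $R(G/H)$ for each subgroup $H$, and these rings are related by restrictions, transfers and norms. The simplest example is the fixed-point Tambara functor $\FP(A)$ of a ring $A$ with $G$-action, whose $G/H$ level is $A^H$.

To do algebraic geometry with these objects one needs to know what replaces an algebraically closed field. Following Burklund, Schlank and Yuan \cite{BSY22}, a nonterminal object $R$ of a category is \emph{Nullstellensatzian} if every compact nonterminal object under $R$ admits a retraction to $R$. Schuchardt, Spitz and Wisdom \cite{SSW25} proved that the Nullstellensatzian Tambara functors are the coinductions $\Coind_e^G F$ of algebraically closed fields, and Richter \cite{Ric26} has related these to Galois extensions of Tambara functors. In this answer the group does nothing except permute copies of $F$.

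Wisdom \cite{Wis25} isolated the Tambara functors with no coinduced part, called them \emph{clarified}, and proved that any Tambara functor with Noetherian bottom level is a product of coinductions of clarified ones. The same article proposes the Nullstellensatzian objects of the clarified category as the algebraically closed objects which retain an interesting group action. It shows that they exist, that their restrictions are injective, and that they need not be field-like. It ends with the problem of determining their structure \cite[Problem 5.20]{Wis25}, and with the conjecture that the field-like ones are exactly the $\FP(F)$ with $F$ algebraically closed and $G$ acting through a group of order at most two \cite[Conjecture 5.21]{Wis25}.

We solve this problem. The answer involves one topological notion. Let $B\subset A$ be a $G$-Galois extension of rings, put $X=\Spec A$ and $S=\Spec B=X/G$, and write $\wt W\subset X$ for the preimage of $W\subset S$.

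\begin{definitionLET}\label{def:taut}
A \emph{pattern} is a finite family $(W_{ij})_{i,j\in I}$ of locally closed constructible subsets of $S$ with $W_{ij}=W_{ji}\subset W_i:=W_{ii}$.
\begin{enumerate}
\item A \emph{labelling} consists of a finite $G$-set $F$ and locally constant equivariant maps $f_i:\wt W_i\to F$ with $f_i=f_j$ on $\wt W_{ij}$. The pattern is \emph{essential} if in every labelling some $f_i$ takes a $G$-fixed value.
\item A \emph{realization} is a cover of $S$ by quasi-compact open sets $U_i\subset W_i$ such that $U_i\cap U_j\subset W_{ij}$ and no point lies in three of the $U_i$.
\end{enumerate}
We call $X$ \emph{taut} if it is connected and every essential pattern has a realization.
\end{definitionLET}

If $X$ is connected, a pattern with a realization is essential, because a labelling then glues to a constant function on $X$. Tautness says that this is the only obstruction. It depends only on the topological space $X$ with its $G$-action.

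\begin{theoremLET}[cf. \cref{thm:necessity,thm:sufficiency}]\label{thm:main}
Let $G$ be a nontrivial finite group. A $G$-Tambara functor is Nullstellensatzian clarified if and only if it is isomorphic to $\FP(A)$ for a $G$-Galois extension $B\subset A$ such that
\begin{enumerate}
\item[(V)] every local ring of $B$ is a valuation domain with algebraically closed fraction field,
\item[(P)] every polynomial in $B[y]$ whose coefficients generate the unit ideal takes a unit value on $B$,
\item[(T)] $\Spec A$ is taut.
\end{enumerate}
\end{theoremLET}

Thus, under these three conditions, any finite system of equations built from sums, products, restrictions, transfers and norms has a solution in $\FP(A)$ as soon as it has one in some nonzero clarified $\FP(A)$-algebra. Conditions (V) and (P) do not mention the group, and (T) does not mention the ring structure. For the trivial group, (T) says that $\Spec A$ is a point, and the statement becomes Hilbert's Nullstellensatz. For every other group the spectrum is very far from a point. Recall that a continuum (a compact connected Hausdorff space) is \emph{hereditarily indecomposable} if any two subcontinua which meet are nested.

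\begin{theoremLET}[cf. \cref{subsec:spectrum}]\label{thm:structure}
Let $G$ be nontrivial, let $R$ be Nullstellensatzian clarified, and put $A=R(G/e)$ and $B=R(G/G)$.
\begin{enumerate}
\item There is $\tau\in B$ such that $A[1/\tau]$ and $A[1/(1-\tau)]$ are coinduced from the trivial group.
\item The ring $B$ is a reduced B\'ezout ring. The Nakaoka spectrum of $R$ is $\Spec B$, and its irreducible components are pairwise disjoint chains of primes.
\item The space $K=\Max B$ is a hereditarily indecomposable continuum of covering dimension one, and $\Max A\to K$ is a connected covering with deck group $G$.
\item Finite \'etale covers of $\Spec B$ correspond to finite covering spaces of $K$, and the map $\pi_1^{\text{\'et}}(\Spec B)\to G$ is the universal Frattini cover of $G$.
\end{enumerate}
\end{theoremLET}

So $R$ is glued from two coinduced pieces, and it is clarified only because of the monodromy of the gluing. In particular, every object on the conjectured list fails to be Nullstellensatzian.

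\begin{corollaryLET}[cf. \cref{subsec:spectrum}]\label{cor:conjecture}
If $G$ is nontrivial, no Nullstellensatzian clarified $G$-Tambara functor is field-like or Noetherian, and none has a domain as its bottom level.
\end{corollaryLET}

\cref{thm:main} is an intrinsic characterization, and we do not classify these objects up to isomorphism. The next result shows that there are a great many of them, and that (T) cannot be replaced by first-order axioms. It also identifies the continuum $K$ in a family of examples.

\begin{theoremLET}[cf. \cref{subsec:examples}]\label{thm:examples}
Let $G$ be nontrivial.
\begin{enumerate}
\item For every set $\Sigma$ of primes there is a countable Nullstellensatzian clarified $R_\Sigma$ such that $\Sigma$ is the set of primes which are not units in $R_\Sigma(G/e)$. There are no morphisms $R_\Sigma\to R_{\Sigma'}$ for $\Sigma\ne\Sigma'$.
\item A nonprincipal ultrapower, indexed by $\mathbb N$, of a Nullstellensatzian clarified Tambara functor is never Nullstellensatzian clarified.
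\item If $G$ is cyclic, every nonzero clarified Tambara functor with countable Noetherian bottom level maps to a countable Nullstellensatzian clarified one for which $K$ is the pseudo-solenoid with $\check H^1(K;\Z)\cong\Z[1/p: p\nmid |G|]$.
\end{enumerate}
\end{theoremLET}

Wisdom also considers $\Lambda$-clarified Tambara functors, for $\Lambda$ an upward closed set of subgroups. These interpolate between the clarified category and the category of all Tambara functors, and \cref{thm:main} settles all of these cases as well.

\begin{corollaryLET}[cf. \cref{subsec:lambda}]\label{cor:lambda}
The Nullstellensatzian $\Lambda$-clarified $G$-Tambara functors are exactly the $\Coind_H^G R$ with $H$ minimal in $\Lambda$ and $R$ a Nullstellensatzian clarified $H$-Tambara functor.
\end{corollaryLET}

Three lines of earlier work are close to ours. Sj\"ogren \cite{Sjo05} and Hoffmann and Kowalski \cite{HK18} studied existentially closed \emph{fields} with $G$-action, and Sj\"ogren showed that the absolute Galois group of the fixed field is the universal Frattini cover. Part (4) of \cref{thm:structure} is the analogue for connected rings, although here all residue fields are algebraically closed. Bankston \cite{Ban06} proved that co-existentially closed continua are hereditarily indecomposable of dimension one. Our proof of part (3) is an equivariant Zariski version of this, using the three-set criterion of Krasinkiewicz and Minc \cite{KM77}. Pseudo-solenoids also appear as generic limits of circles in \cite{BK22}. Finally, conditions like (V) and (P) are familiar from the ring of all algebraic integers \cite{EG82,Rum86}, and our use of Robinson's theorem on valued fields follows the model theory of that ring \cite{DM90,PS90}.

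The main work is to show that the three conditions suffice. Given a scheme over $S$, we extract finitely many partial sections which detect its connectivity. Tautness turns these into a cover of $S$ with only double overlaps. On each overlap we must then pass from one section to the other along a family of curves, of arbitrary genus. We do this by mapping the curves to the line, using (P) to choose a path in the line, and using tautness a second time to lift the path.

\vspace{3mm}

\noindent\textbf{Contents.} Section 2 reviews clarified Tambara functors and translates the problem into one about $G$-rings. Section 3 proves that the conditions of \cref{thm:main} are necessary, and Section 4 proves that they are sufficient. Section 5 contains the applications: the geometry of the spectrum, the examples, and the $\Lambda$-clarified case.

\section{Review of clarified Tambara functors}

We follow the notation of \cite{Wis25}. Rings are commutative and connected spaces are nonempty. The group $G$ is nontrivial except in \cref{subsec:lambda}. The functor $\FP$ is right adjoint to $R\mapsto R(G/e)$. Since norms preserve $0$ and $1$, a Tambara functor is zero if and only if its bottom level is zero.

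\subsection{Idempotents and components}

An idempotent $d$ of a $G$-ring has \emph{type $H$} if its stabilizer is $H$ and $d\cdot gd=0$ for $g\notin H$. Let $\Lambda$ be a nonempty set of subgroups closed under conjugation and enlargement. A $G$-ring is \emph{$\Lambda$-clarified} if every type which occurs lies in $\Lambda$, and \emph{clarified} if this holds for $\Lambda=\{G\}$. A Tambara functor has these properties when its bottom level does.

\begin{lemma}\label{lem:components}
A $G$-ring $A$ is $\Lambda$-clarified if and only if the stabilizer of every connected component of $\Spec A$ lies in $\Lambda$. In particular, $A$ is clarified if and only if all its idempotents are fixed. A Tambara functor $P$ maps to a nonzero clarified one if and only if $\Spec P(G/e)$ has a $G$-stable component.
\end{lemma}

\begin{proof}
Idempotents correspond to clopen subsets of the profinite set $\pi_0(\Spec A)$. Every point of a clopen set of type $H$ has stabilizer contained in $H$. Conversely, a point with stabilizer $H$ has a clopen neighbourhood disjoint from its translates by elements outside $H$, and the intersection of the $H$-translates of this neighbourhood has type $H$. This proves the first two claims. For the last, an equivariant map sends a $G$-stable component into a $G$-stable component. Conversely, a $G$-stable component with coordinate ring $A'$ gives a map $P\to\FP(A')$.
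\end{proof}

The clarified $R$-algebras form a reflective subcategory of all $R$-algebras which is closed under filtered colimits \cite[\S\S4.2, 4.3]{Wis25}. The compact $R$-algebras are the finitely presented ones \cite[Proposition 4.3]{SSW25}.

\begin{lemma}\label{lem:criterion}
A nonzero clarified Tambara functor $R$ is Nullstellensatzian clarified if and only if every finitely presented $R$-algebra $P$ such that $\Spec P(G/e)$ has a $G$-stable component admits an $R$-algebra map to $R$.
\end{lemma}

\begin{proof}
Let $L$ be the reflection. It preserves compact objects, because its right adjoint preserves filtered colimits. For $P$ as in the statement, $LP$ is therefore compact, and it is nonzero by \cref{lem:components}. This proves one direction.

For the other, let $Q$ be a nonzero compact clarified $R$-algebra, and write it as a filtered colimit of finitely presented $R$-algebras $P_i$. Then $Q$ is a retract of some $LP_i$. As $P_i$ maps to $Q$, the hypothesis gives a map $P_i\to R$, and hence $Q\to LP_i\to R$.
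\end{proof}

\begin{lemma}\label{lem:bottom}
Let $A=R(G/e)$. The bottom levels of finitely presented $R$-algebras are exactly the finitely presented $A$-algebras with compatible $G$-action.
\end{lemma}

\begin{proof}
By adjunction, evaluation at $G/e$ preserves colimits and sends the free $R$-algebra on a generator in level $G/H$ to $A[x_\gamma:\gamma\in G/H]$. So it preserves finite presentation. Conversely, a finitely presented equivariant $A$-algebra is given by finitely many free orbits of generators and finitely many orbits of relations. Impose the same generators and relations over $R$, in level $G/e$.
\end{proof}

Call a $G$-ring $A$ \emph{closed} if it is nonzero and clarified, and every finitely presented equivariant $A$-algebra whose spectrum has a $G$-stable component admits an equivariant retraction to $A$. The last two lemmas and the adjunction give the following.

\begin{corollary}\label{cor:closed}
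If $R$ is Nullstellensatzian clarified, then $R(G/e)$ is closed. If $A$ is closed, then $\FP(A)$ is Nullstellensatzian clarified.
\end{corollary}

\subsection{Constructible sets}

Let $S=\Spec B$, and write $s\spe s'$ if $s'$ lies in the closure of $s$. A \emph{locally closed set} will always be constructible, so of the form $V(I)\setminus V(J)$ with $I$ and $J$ finitely generated. Such sets, and all closed sets, carry the reduced scheme structure. If $T$ is affine over $S$, then $T(W)$ denotes the set of sections over $W$. Two such sections are equal if they have the same value in $T(k(s))$ for all $s\in W$.

We use three standard facts. First, the constructible topology on an affine scheme is compact. Second, a constructible set which is stable under specialization is closed. Hence a function to a finite set is locally constant if it has constructible fibres and is constant along specializations. Third, for $s\spe s'$ the ring $(B/\fp_s)_{\fp_{s'}}$ is the filtered colimit of the rings $\OO(W)$, for $W=V(I)\cap D(g)$ a locally closed set containing $s$ and $s'$. So finitely presented data over this ring spread out to such a $W$ \cite[\S8]{EGA}.

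\begin{lemma}\label{lem:connected}
Let $Y\to X$ be a finitely presented map of affine schemes with connected fibres, and let $X$ be connected. If every specialization in $X$ is a composite of specializations which lift to $Y$, then $Y$ is connected. This hypothesis holds if every map $\Spec V\to X$ lifts to $Y$, for $V$ a valuation domain with algebraically closed fraction field.
\end{lemma}

\begin{proof}
A partition of $Y$ into two clopen sets is pulled back from a partition of $X$. The two parts are constructible by Chevalley's theorem and are stable under specialization, so they are closed. For the last claim, every specialization is the image of the generic and closed points of such a $\Spec V$.
\end{proof}

\section{Consequences of the Nullstellensatzian property}

In this section we prove the forward direction of \cref{thm:main}. Each property is obtained by writing down a system of equations and checking that the corresponding scheme has a $G$-stable component.

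\subsection{Local coinduction}

The first system is an algebraic model of the join $G*G$. Let
\[
J=\Z[t_g,t'_g: g\in G]\Big/\Big(t_gt_h,\ t'_gt'_h\ \ (g\neq h),\quad \textstyle\sum_g(t_g+t'_g)-1\Big),
\]
with $G$ acting by left translation on the indices.

\begin{lemma}\label{lem:join}
Let $A$ be a $G$-ring with connected spectrum, and let $B=A^G$.
\begin{enumerate}
\item The spectrum of $A\otimes J$ is connected.
\item Suppose there is an equivariant map $J\to A$, and let $\tau\in B$ be the image of $\sum_g t_g$. Then $A[1/\tau]\cong\Coind_e^G B[1/\tau]$, and likewise for $1-\tau$. Hence $B\subset A$ is $G$-Galois, and neither $\tau$ nor $1-\tau$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a field, $\Spec J$ is a union of lines indexed by $G\times G$, which meet like the edges of a complete bipartite graph. It is therefore connected. It also has a $\Z$-point, so (1) follows from \cref{lem:connected}.

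For (2), we have $t_g\tau=t_g^2$. So the $t_g/\tau$ are orthogonal idempotents of $A[1/\tau]$ which sum to $1$ and are permuted by translation. This gives the isomorphism, and the $t'_g$ do the same for $1-\tau$. Thus $\Spec A\to\Spec B$ is a Zariski locally trivial $G$-torsor. If $\tau$ or $1-\tau$ were a unit, $\Spec A$ would be disconnected.
\end{proof}

For a $G$-Galois extension $B\subset A$ we keep the notation $X\to S$ of the introduction. By Galois descent \cite{CHR65}, base change identifies finitely presented $B$-algebras with finitely presented equivariant $A$-algebras, and ideals of $B$ with $G$-stable ideals of $A$.

We call a finitely presented affine $S$-scheme $T$ \emph{$G$-connected} if $T_X=T\times_SX$ has a $G$-stable component. Since $\pi_0(T_X)$ is an inverse limit of finite $G$-sets, this holds if and only if every locally constant equivariant map from $T_X$ to a finite $G$-set takes a fixed value.

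\begin{proposition}\label{prop:galois}
A Tambara functor $R$ is Nullstellensatzian clarified if and only if $R\cong\FP(A)$ for a $G$-Galois extension $B\subset A$ such that $X$ is connected and every $G$-connected $S$-scheme has a section. In this case there is an equivariant map $J\to A$.
\end{proposition}

\begin{proof}
The stated conditions imply that $A$ is closed, by descent, so they suffice by \cref{cor:closed}.

Conversely, let $R$ be Nullstellensatzian clarified, so that $A=R(G/e)$ is closed. If $d\neq1$ is an idempotent of $A$, then $A/d$ is a nonzero clarified finitely presented $A$-algebra. It retracts to $A$, so $d=0$. Hence $X$ is connected. By \cref{lem:join}, $A\otimes J$ retracts to $A$, so $A$ receives a map from $J$ and is Galois over $B=A^G$. By descent, $G$-connected $S$-schemes have sections.

It remains to see that $R\to\FP(A)$ is an isomorphism. Injectivity is \cite[Lemma 5.15]{Wis25}: for $x$ in the kernel, $R/(x)$ maps to $\FP(A)$, so it retracts to $R$ and $x=0$. For surjectivity, let $\theta_H\in A$ be the sum of $t_g+t'_g$ over representatives $g$ of the cosets $Hg$. Then $\sum_{h\in H}h\theta_H=1$, so any $y\in A^H$ is the image of $\mathrm{Tr}_e^H(\theta_Hy)$.
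\end{proof}

\subsection{Tautness}

\begin{lemma}\label{lem:pattern-scheme}
Let $B\subset A$ be $G$-Galois and let $W$ be an essential pattern. There is a $G$-connected $S$-scheme $T_W$ with functions $(t_i)_{i\in I}$ such that the sets $D(t_i)$ cover $T_W$, no point lies in three of them, and $D(t_i)\cap D(t_j)$ maps into $W_{ij}$ for all $i,j$.
\end{lemma}

\begin{proof}
Order $I$. For $i\le j$ write $W_{ij}=V(h_{ij1},h_{ij2},\dots)\setminus V(g_{ij1},g_{ij2},\dots)$ with finite lists. Put $m_{ii}=t_i$, and $m_{ij}=t_it_j$ for $i<j$. Let $T_W$ have coordinates $t_i$ and $y_{ijr}$, and equations
\[
\sum_i t_i=1,\qquad t_it_jt_k=0\ \ (i<j<k),\qquad m_{ij}h_{ijr}=0,\qquad m_{ij}=\sum_r g_{ijr}y_{ijr}.
\]
The claims about the $D(t_i)$ are immediate.

Let $f$ be a locally constant equivariant map from $(T_W)_X$ to a finite $G$-set. For $x\in\wt W_i$, consider the locus in the fibre over $x$ where $t_i=1$ and all other $t_j$ vanish. It is a nonempty affine space, so $f$ takes a single value $f_i(x)$ on it. Over $W_i\cap D(g_{iir})$ this locus has a section, with $y_{iir}=1/g_{iir}$ and all other $y$ zero. So $f_i$ is locally constant, and it is clearly equivariant.

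Now let $x\in\wt W_{ij}$ with $i<j$. Put $t_i=u$ and $t_j=1-u$, and let the other $t_k$ vanish. The three equations involving $m_{ii}$, $m_{jj}$ and $m_{ij}$ can be solved for $y$ polynomially in $u$, since each has a coefficient $g$ which is nonzero at $x$. This gives a map from the affine line to the fibre which meets the loci for both $i$ and $j$. So $f_i(x)=f_j(x)$, and the $f_i$ form a labelling. As $W$ is essential, $f$ takes a fixed value.
\end{proof}

The following consequences of tautness will be used in both directions of the proof.

\begin{lemma}\label{lem:normal}
Suppose that $X$ is taut.
\begin{enumerate}
\item Disjoint closed constructible subsets of $S$ have disjoint quasi-compact open neighbourhoods. So do distinct closed points.
\item Given a finite cover of $S$ by quasi-compact opens $U_i$, there are a cover by quasi-compact opens $U'_i$ and closed constructible sets $Z_i$ with $U'_i\subset Z_i\subset U_i$.
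\item Every open cover of $S$ has a finite open refinement in which no point lies in three members.
\end{enumerate}
\end{lemma}

\begin{proof}
Given disjoint closed constructible sets $Z_0$ and $Z_1$, consider the pattern
\[
W_0=S\setminus Z_1,\qquad W_1=S\setminus Z_0,\qquad W_2=W_{02}=W_{12}=W_0\cap W_1,\qquad W_{01}=\emptyset.
\]
A labelling glues to a locally constant equivariant map on $X$. This map is constant, so its value is fixed. Thus the pattern is essential. In a realization, $U_0\supset Z_0$ and $U_1\supset Z_1$ are disjoint. Distinct closed points lie in $V(b)$ and $V(1-b)$ for some $b\in B$, which completes (1).

For (2), separate $S\setminus\bigcup_{i\ne1}U_i$ from $S\setminus U_1$. Let $U'_1$ be the neighbourhood of the first set and $Z_1$ the complement of the neighbourhood of the second. Replace $U_1$ by $U'_1$ and continue with the next index.

For (3), we may assume that the cover $(O_i)$ is finite and consists of quasi-compact opens. The pattern $W_{ij}=O_i\cap O_j$ is essential by the same gluing argument, and a realization is the required refinement.
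\end{proof}

\subsection{The local rings}

\begin{theorem}\label{thm:necessity}
If $R$ is Nullstellensatzian clarified, then $R\cong\FP(A)$ for a $G$-Galois extension $B\subset A$ satisfying \textup{(V)}, \textup{(P)} and \textup{(T)}. Moreover, $B$ is a reduced B\'ezout ring.
\end{theorem}

\begin{proof}
Take $B\subset A$ as in \cref{prop:galois}. If $W$ is an essential pattern, a section of $T_W$ pulls the sets $D(t_i)$ back to a realization. This proves (T).

Let $P\in B[y]$ have coefficients which generate the unit ideal. The scheme $\Spec B[y,1/P]$ has geometrically connected fibres, and it has a point over every valuation domain over $B$ with infinite residue field. It is $G$-connected by \cref{lem:connected}, so it has a section. This proves (P).

If $b\in B$ is nilpotent, then $\Spec B/b$ is $G$-connected, so $b=0$. Given $b,c\in B$, consider the scheme with coordinates $d,u,v,\alpha,\beta$ and equations
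\[
du=b,\qquad dv=c,\qquad \alpha u+\beta v=1.
\]
Its fibre is $\mathrm{SL}_2$ where $b=c=0$. Elsewhere the fibre is the open subset $\alpha b+\beta c\neq0$ of the $(\alpha,\beta)$-plane. It has a point over every valuation domain over $B$, since there one of $b,c$ divides the other. By \cref{lem:connected} it has a section, so $(b,c)=(d)$. In each local ring of $B$ one of $u,v$ is a unit, so one of $b,c$ divides the other. A reduced local ring with this property is a valuation domain.

To finish the proof of (V), it suffices to show that every monic polynomial $P$ of degree $n\ge1$ over $B_\fm$ has a root, for $\fm$ a maximal ideal. After rescaling the variable we may assume that $P$ is a monic polynomial over $B$. By \cref{lem:join} the ring $B$ is not local, so choose another maximal ideal $\fm'$. By \cref{lem:normal} there are $b\notin\fm$ and $b'\notin\fm'$ with $bb'=0$. Choose $c$ such that $\epsilon=1-cb'$ lies in $\fm'$, and note that $\epsilon=1$ in $B_\fm$. Let
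\[
T=\Spec B[y]/\big(\epsilon P+(1-\epsilon)y^n\big).
\]
The map $T_X\to X$ is finite free, so every nonempty clopen subset of $T_X$ surjects onto $X$. Its fibre over a point above $\fm'$ is a single point. Hence $T_X$ is connected, and a section of $T$ gives a root of $P$ in $B_\fm$.
\end{proof}

\section{The Nullstellensatz}

Throughout this section $B\subset A$ is a $G$-Galois extension satisfying (V), (P) and (T), and $T$ is a finitely presented affine $S$-scheme. We show that $T$ has a section if it is $G$-connected.

Condition (V) passes to the reduced closed subschemes of $S$, since a proper radical ideal of a valuation domain is prime. All residue fields of $S$ are algebraically closed. In particular, a point of $T_X$ is a pair of points of $T$ and $X$ with the same image in $S$.

\subsection{Gluing and splitting}

\begin{lemma}\label{lem:glue}
Let $Z_1,\dots,Z_m$ be closed in $S$. Sections $\sigma_i\in T(Z_i)$ which agree at every point of each $Z_i\cap Z_j$ glue to a section over $\bigcup_i Z_i$.
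\end{lemma}

\begin{proof}
By induction we may assume $m=2$. Let $I_1$ and $I_2$ be the corresponding radical ideals. In each local ring of $B$ one contains the other, so $I_1+I_2$ is radical. The sections therefore agree over $B/(I_1+I_2)$, and we conclude because $B/(I_1\cap I_2)=B/I_1\times_{B/(I_1+I_2)}B/I_2$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $Z\subset S$ be closed and let $D\to Z$ be finite locally free. Zariski locally on $Z$, the set $D$ is the union of the images of finitely many sections.
\end{lemma}

\begin{proof}
Let $V$ be a local ring of $Z$. By flatness the minimal primes of $\OO(D_V)$ lie over $(0)$, so there are finitely many. The quotient by each is a domain which is finite over $V$, and so equals $V$ by (V). Thus finitely many sections cover $D_V$. The product of their ideals is finitely generated and nil, hence nilpotent. The sections and this nilpotence extend to a neighbourhood.
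\end{proof}

\begin{lemma}\label{lem:primitive}
Let $Z\subset S$ be closed. A polynomial in $\OO(Z)[y_1,\dots,y_m]$ which is a nonzero polynomial at every point of $Z$ takes a unit value.
\end{lemma}

\begin{proof}
The substitution $y_r=y^{N^r}$, for $N$ large, does not change the set of nonzero coefficients. So we may assume that there is one variable. Lift the polynomial to $B[y]$. Its coefficients generate the unit ideal together with some $b$ which vanishes on $Z$. Add $by^M$, with $M$ larger than the degree, and apply (P).
\end{proof}

\subsection{Paths}

\begin{definition}
Let $E\subset S$ be locally closed. Sections $a,b\in T(E)$ are \emph{joined over $E$} if the following holds. Whenever $Z\subset E$ is closed and constructible in $S$, and $Z_0,Z_1\subset Z$ are disjoint closed constructible sets, there is $\sigma\in T(Z)$ with $\sigma=a$ on $Z_0$ and $\sigma=b$ on $Z_1$.
\end{definition}

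\begin{lemma}\label{lem:transitive}
Being joined over $E$ is an equivalence relation, and it is preserved by shrinking $E$.
\end{lemma}

\begin{proof}
Only transitivity needs proof. Suppose that $a$ is joined to $b$ and $b$ is joined to $c$. Given $Z,Z_0,Z_1$, choose disjoint quasi-compact opens $O_0\supset Z_0$ and $O_1\supset Z_1$. Put $Z'=Z\setminus O_1$ and $Z''=Z\setminus O_0$. Choose a section over $Z'$ equal to $a$ on $Z_0$ and to $b$ on $Z'\cap Z''$. Choose a section over $Z''$ equal to $b$ on $Z'\cap Z''$ and to $c$ on $Z_1$. These glue by \cref{lem:glue}.
\end{proof}

The next lemma is the key step. It turns a multivalued path into a single-valued one, provided that all the values come together at one end.

\begin{lemma}\label{lem:multivalued}
Let $Z_0\subset N\subset Z$ and $Z_1\subset Z\setminus N$ be closed constructible subsets of $S$, where $N$ is a neighbourhood of $Z_0$ in $Z$. Let $a,b\in T(Z)$, let $D\to Z$ be finite locally free and surjective, and let $\varphi:D\to T$ be a map over $S$. For $z\in Z$, write $M(z)\subset T(k(z))$ for the image of the fibre $D(k(z))$. Assume that
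\[
a(z)\in M(z)\ \text{ for } z\in N,\qquad M(z)=\{b(z)\}\ \text{ for } z\in Z_1.
\]
Then there is $\sigma\in T(Z)$ with $\sigma=a$ on $Z_0$ and $\sigma=b$ on $Z_1$.
\end{lemma}

\begin{proof}
By \cref{lem:split}, cover $Z$ by finitely many quasi-compact relatively open sets $O_\alpha$ over which $D$ is a union of finitely many sections $d_{\alpha k}$. We obtain partial sections of $T$ over open subsets of $Z$:
\[
\sigma_0=a\ \text{ over }\ V_0=Z\setminus Z_1,\qquad \sigma_{\alpha k}=\varphi d_{\alpha k}\ \text{ over }\ V_{\alpha k}=O_\alpha\setminus Z_0.
\]
Define a pattern with these indices and one more, $\infty$. For distinct $i,j\neq\infty$, set
\[
W_i=V_i\cup(S\setminus Z),\qquad W_{ij}=\{z\in V_i\cap V_j:\sigma_i(z)=\sigma_j(z)\},\qquad W_\infty=W_{i\infty}=S\setminus Z.
\]
Each $W_i$ is open in $S$. We claim that this pattern is essential.

Let $(f_i)$ be a labelling. For $x\in X$ over $z\in O_\alpha\setminus Z_0$, let $\Phi(x)$ be the set of values $f_{\alpha k}(x)$ as $k$ varies. The $\sigma_{\alpha k}(z)$ run through $M(z)$, and indices with the same value of $\sigma$ at $z$ have the same label at $x$. So $\Phi(x)$ does not depend on $\alpha$. It is a locally constant function of $x\in\wt Z\setminus\wt Z_0$. It is a singleton for $x\in\wt Z_1$, and it contains $f_0(x)$ for $x\in\wt N\setminus\wt Z_0$. Define an equivariant function on $X$ by
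\[
f(x)=\begin{cases}
f_\infty(x)& \text{if } x\notin\wt Z,\\
\text{the element of }\Phi(x)&\text{if } x\in\wt Z\setminus\wt Z_0\text{ and }|\Phi(x)|=1,\\
f_0(x)&\text{otherwise.}
\end{cases}
\]
The last case does not occur on $\wt Z_1$, so this makes sense. The function $f$ is locally constant on $\wt Z\setminus\wt Z_0$, and it equals $f_0$ on $\wt N$. Hence it is locally constant on $\wt Z$. It is also locally constant on $X\setminus\wt Z$, so its fibres are constructible.

Suppose that $x'\spe x$ with $x'\notin\wt Z$ and $x\in\wt Z$. We have $f(x)=f_i(x)$ for some $i$ with $x\in\wt W_i$. As $W_i$ is open,
\[
f(x)=f_i(x)=f_i(x')=f_\infty(x')=f(x').
\]
So $f$ is constant along all specializations, and is locally constant on $X$. Since $X$ is connected, $f$ is constant. Its value is fixed and is a value of some $f_i$, which proves the claim.

By (T) there is a realization $(U_i)$. The sets $U_i\cap Z\subset V_i$ with $i\neq\infty$ form an open cover of $Z$, and the $\sigma_i$ agree on its overlaps. They glue to a section $\sigma\in T(Z)$. Only $V_0$ meets $Z_0$, so $\sigma=a$ there. Only the $V_{\alpha k}$ meet $Z_1$, so $\sigma=b$ there.
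\end{proof}

\begin{proposition}\label{prop:paths}
Let $a$ and $b$ be sections of $T$ over a locally closed set containing $s$. If $a(s)$ and $b(s)$ lie in the same connected component of the fibre $T_s$, then $a$ and $b$ are joined over some smaller locally closed set $E$ containing $s$.
\end{proposition}

\begin{proof}
Let $k=k(s)$. Every point of $T(k)$ spreads out to a section over a locally closed set containing $s$, uniquely up to shrinking. By \cref{lem:transitive}, the conclusion therefore defines an equivalence relation on $T(k)$.

Any two closed points of an irreducible variety over $k$ lie on an irreducible curve \cite[\S6]{Mum70}. So $a(s)$ and $b(s)$ are linked by a chain of irreducible curves in $T_s$. After normalizing, we may assume that they are the images of distinct points $p,q$ of a smooth connected affine curve $C$ under a map $C\to T_s$.

Let $\overline C$ be the smooth completion of $C$. The curve $\overline C\setminus\{q\}$ is affine and $k$ is infinite. So there is a regular function $h$ on it such that $h(p)\neq h(c)$ for every $c$ in the finite nonempty set $\overline C\setminus C$. This function is nonconstant and has its only pole at $q$. Composing with an automorphism of $\mathbb P^1$, we obtain a finite map $\pi:\overline C\to\mathbb P^1$ with
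\[
\pi(p)=0,\qquad \pi^{-1}(1)=\{q\},\qquad 0,1\notin\pi(\overline C\setminus C).
\]
Write $\mathbb A^1\setminus\pi(\overline C\setminus C)=\Spec k[u,1/\Delta]$. Its preimage under $\pi$ lies in $C$ and is finite free over it.

Now spread out to an affine locally closed set $E$ containing $s$. We obtain a polynomial $\Delta\in\OO(E)[u]$ with $\Delta(0)$ and $\Delta(1)$ units, a finite free surjection
\[
C_E\to\Spec\OO(E)[u,1/\Delta],
\]
and a map $C_E\to T$ over $S$. We also obtain sections $p$ and $q$ of $C_E$ over $u=0$ and $u=1$, which map to $a$ and $b$. After shrinking $E$, the ideal of $q$ in the fibre over $u=1$ is nilpotent, since this holds at $s$.

We show that $a$ and $b$ are joined over $E$. Let $Z,Z_0,Z_1$ be given. By \cref{lem:normal}, choose a closed constructible neighbourhood $N$ of $Z_0$ in $Z$ which is disjoint from $Z_1$. Choose $\lambda_0\in\OO(Z)$ equal to $0$ on $N$ and to $1$ on $Z_1$, and write $N\cup Z_1=V(h_1,\dots,h_m)$. Consider the polynomial
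\[
\Delta(\lambda_0+h_1y_1+\dots+h_my_m)\in\OO(Z)[y_1,\dots,y_m].
\]
At a point of $N\cup Z_1$ it is the nonzero constant $\Delta(0)$ or $\Delta(1)$. At any other point it is a nonzero polynomial evaluated at a nonconstant affine form, so it is nonzero. By \cref{lem:primitive} there is $\lambda\in\OO(Z)$ which is $0$ on $N$ and $1$ on $Z_1$, and for which $\Delta(\lambda)$ is a unit. The pullback $D\to Z$ of $C_E$ along $u=\lambda$ satisfies the hypotheses of \cref{lem:multivalued}, which provides the required section.
\end{proof}

\subsection{The construction of a section}

Let $W\subset S$ be locally closed and let $\sigma\in T(W)$. Write $T^\sigma$ for the union, over $s\in W$, of the connected components of the fibres $T_s$ containing $\sigma(s)$. This is a constructible subset of $T$ by \cite[9.7.12]{EGA}.

\begin{lemma}\label{lem:specializations}
There are finitely many locally closed sets $W_i$ and sections $\sigma_i\in T(W_i)$ such that, for every specialization $t\spe t'$ in $T$, some $T^{\sigma_i}$ contains both $t$ and $t'$. In particular the $T^{\sigma_i}$ cover $T$.
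\end{lemma}

\begin{proof}
Fix $t\spe t'$, lying over $s\spe s'$, and put $V=(B/\fp_s)_{\fp_{s'}}$. This is a valuation domain with algebraically closed fraction field $k(s)$. We claim that there is a $V$-point $\sigma$ of $T$ such that $\sigma(s)$ lies in the closure of $t$ in $T_s$, and $\sigma(s')$ lies in the closure of $t'$ in $T_{s'}$.

If $s=s'$, take any closed point in the closure of $t'$ in $T_s$. Otherwise $V$ is not a field. Choose a valuation domain $V'$ of an algebraic closure of $k(t)$ which dominates the local ring of $\overline{\{t\}}$ at $t'$. Then $V'$ dominates $V$, so $V'\cap k(s)=V$. Embed $T$ in an affine space over $S$. The conditions on $\sigma$ then say that its coordinates lie in the valuation ring, that finitely many polynomials over $k(s)$ vanish on them, and that finitely many polynomials over $V$ take values in the maximal ideal. The canonical $V'$-point of $T$ satisfies these conditions. Robinson's theorem \cite{Rob56} states that the theory of algebraically closed fields with a nontrivial valuation is model complete. So the conditions can be satisfied over $V$, which proves the claim.

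Spread $\sigma$ out to a locally closed set containing $s$ and $s'$. Then $t,t'\in T^\sigma$.

Now give the set $T$ its constructible topology, and the set of pairs $(t,t')$ the product topology. The pairs which are not specializations form the union of the open sets $(T\setminus O)\times O$, for $O$ a quasi-compact Zariski open set. So the specializations form a compact set. We have just shown that it is covered by the open sets $T^\sigma\times T^\sigma$, so finitely many of them suffice.
\end{proof}

\begin{theorem}\label{thm:sufficiency}
If $T$ is $G$-connected, then it has a section. Consequently $\FP(A)$ is Nullstellensatzian clarified.
\end{theorem}

\begin{proof}
Take $(W_i,\sigma_i)$ as in \cref{lem:specializations}. For $i\neq j$ the set
\[
E_{ij}=\{s\in W_i\cap W_j:\sigma_j(s)\in T^{\sigma_i}\}
\]
is constructible. By \cref{prop:paths} and compactness, it is covered by finitely many locally closed sets $E\subset W_i\cap W_j$ over which $\sigma_i$ and $\sigma_j$ are joined. For each of these triples $c=(i,j,E)$, add a new index, and put
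\[
W_c=W_{ic}=W_{jc}=E,\qquad \sigma_c=\sigma_i|_E.
\]
Let all other off-diagonal entries be empty. This defines a pattern in which $\sigma_p$ and $\sigma_q$ are joined over $W_{pq}$ for all indices $p\neq q$.

We claim that the pattern is essential. In any labelling, $f_i=f_j$ on $\wt E_{ij}$. So we may define a function on $T_X$ by
\[
f(t,x)=f_i(x)\qquad\text{for any } i \text{ with } t\in T^{\sigma_i}.
\]
It is equivariant and has constructible fibres. Suppose that $(t,x)\spe(t',x')$, and choose $i$ with $t,t'\in T^{\sigma_i}$. Then $x\spe x'$ in $\wt W_i$, so $f_i(x)=f_i(x')$. Hence $f$ is locally constant. Since $T$ is $G$-connected, $f$ takes a fixed value, and so does some $f_i$.

By (T) there is a realization $(U_p)$. Choose $U'_p\subset Z_p\subset U_p$ as in \cref{lem:normal}, and consider the closed constructible sets
\[
F_p=S\setminus\bigcup_{q\neq p}U'_q\ \subset\ U'_p,\qquad M_{pq}=Z_p\cap Z_q\ \subset\ W_{pq}\quad(p\neq q).
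\]
They cover $S$. The $F_p$ are pairwise disjoint. Since no point lies in three of the $U_p$, the $M_{pq}$ for distinct unordered pairs are disjoint, and $M_{pq}$ meets $F_r$ only if $r\in\{p,q\}$.

On $F_p$ take the section $\sigma_p$. On $M_{pq}$ take a section equal to $\sigma_p$ on $M_{pq}\cap F_p$ and to $\sigma_q$ on $M_{pq}\cap F_q$. This exists because $\sigma_p$ and $\sigma_q$ are joined over $W_{pq}$. By \cref{lem:glue} these sections glue to a section over $S$, which is reduced by (V). The last assertion follows from \cref{prop:galois}.
\end{proof}

Together, \cref{thm:necessity,thm:sufficiency} prove \cref{thm:main}.

\section{Applications}

\subsection{The Nakaoka spectrum}\label{subsec:spectrum}

Let $R=\FP(A)$ be Nullstellensatzian clarified, with $B$, $X$ and $S$ as before, and let $K=\Max B$. We use Nakaoka's notions of ideal and prime ideal \cite{Nak12}.

\begin{proof}[Proof of \cref{thm:structure}]
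Part (1) follows from \cref{lem:join,prop:galois}.

(2) Let $I$ be a Tambara ideal of $R$. The formula $y=\mathrm{Tr}_e^H(\theta_Hy)$ from the proof of \cref{prop:galois} shows that $I(G/H)=I(G/e)^H$. Conversely, every $G$-stable ideal $\mathfrak a$ of $A$ is the bottom level of the kernel of $R\to\FP(A/\mathfrak a)$. So the ideals of $R$ correspond to the $G$-stable ideals of $A$, and hence to the ideals of $B$. This bijection preserves inclusions and products, so it identifies the Nakaoka spectrum with $S$.

The ring $B$ is reduced and B\'ezout by \cref{thm:necessity}. By \cref{lem:normal} each prime lies in a unique maximal ideal, and by (V) the primes in a maximal ideal form a chain. These chains are the irreducible components.

(3) The space $K$ is compact, and it is Hausdorff by \cref{lem:normal}. Let $r:S\to K$ send a prime to the maximal ideal containing it. This map is continuous for any ring in which it is well defined \cite{DO71}, so $K$ is connected. It is closed, since $r(Z)=Z\cap K$ for closed $Z$, and its fibres are connected. So for $N\subset K$ open, locally constant functions on $r^{-1}(N)$ descend uniquely to $N$. Also $r^{-1}(O\cap K)\subset O$ for $O\subset S$ open, so every open cover of $S$ is refined by one pulled back from $K$.

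It follows that pullback along $r$ is an equivalence from finite covering spaces of $K$ to those of $S$, with inverse given by restriction. The restriction of the connected covering $X\to S$ is $\Max A\to K$, which is therefore connected.

An open cover of $K$ extends to a family of open subsets of $S$, and this family covers $S$ because it contains every closed point. So $\dim K\le1$ by \cref{lem:normal}(3). As $B$ is not local, the continuum $K$ has more than one point, so $\dim K=1$.

Suppose that $C,C'\subset K$ are subcontinua, with $a\in C\setminus C'$ and $b\in C'\setminus C$. We must show that they are disjoint. Choose disjoint quasi-compact opens $O_a\ni a$ and $O_b\ni b$ of $S$ with $O_a\cap C'=O_b\cap C=\emptyset$. The closed point $a$ is the intersection of the closed constructible sets containing it. By compactness one of them, $Z_a$, lies in $O_a$. Choose $b\in Z_b\subset O_b$ in the same way. Consider the pattern
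\begin{gather*}
W_0=S\setminus Z_b,\qquad W_1=S\setminus(Z_a\cup Z_b),\qquad W_2=S\setminus Z_a,\\
W_{01}=O_b\setminus Z_b,\qquad W_{12}=O_a\setminus Z_a,\qquad W_{02}=\emptyset.
\end{gather*}
Given a labelling with values in $F$, define a function from $X$ to the free abelian group on $F$ by
\[
[f_0]-[f_1]+[f_2]\ \text{ on }\wt W_1,\qquad [f_0]\ \text{ on }\wt O_a,\qquad [f_2]\ \text{ on }\wt O_b.
\]
These formulas agree on overlaps. The function is locally constant and equivariant, so it is constant with fixed value. Hence $f_0$ takes a fixed value on $\wt O_a$, and the pattern is essential.

Let $(U_0,U_1,U_2)$ be a realization. Then $a\in U_0$, and $U_0\cap(U_1\cup U_2)\subset O_b$ misses $C$. As $C$ is connected, $C\subset U_0$. In the same way $C'\subset U_2$. But $U_0\cap U_2=\emptyset$.

(4) By \cref{lem:split}, finite \'etale covers of $S$ are Zariski locally trivial. So they are the same as finite covering spaces of $S$, and hence of $K$.

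Let $\pi$ be the fundamental group, and let $\pi\to G$ be the surjection classifying $X$. We must show that no proper closed subgroup of $\pi$ surjects onto $G$, and that $\pi$ is projective. These properties characterize the universal Frattini cover \cite[Proposition 22.6.1]{FJ08}.

If a proper closed subgroup surjects onto $G$, so does a proper open subgroup. This gives a connected finite \'etale cover $T\to S$ of degree greater than one with $T_X$ connected. By \cref{prop:galois} it has a section, which is absurd.

For projectivity it suffices to lift a continuous homomorphism $\pi\to Q$ along a surjection $\Gamma\to Q$ of finite groups. By \cref{lem:normal}(3), the associated $Q$-torsor is trivial on a finite open cover $(U_i)$ with no triple overlaps. Lift its transition functions $U_i\cap U_j\to Q$, for $i<j$, using a set-theoretic section of $\Gamma\to Q$. There is no cocycle condition to check, so we obtain a $\Gamma$-torsor lifting the $Q$-torsor. Thus the homomorphism lifts up to conjugacy, and hence lifts.
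\end{proof}

\begin{proof}[Proof of \cref{cor:conjecture}]
By \cref{lem:join}, $\tau$ is neither zero nor a unit. So $R$ has a nonzero proper ideal and is not field-like. The images of the $t_g$ in $A$ are nonzero and multiply to zero in pairs, so $A$ is not a domain. If $R$ satisfied the ascending chain condition on ideals, so would $B$. Then the Hausdorff space $K$ would be finite, contradicting \cref{thm:structure}(3).
\end{proof}

\subsection{Examples}\label{subsec:examples}

We use a countable form of the usual construction of Nullstellensatzian objects (cf. \cite[Appendix A]{BSY22}).

\begin{lemma}\label{lem:existence}
Every countable $G$-ring $A_0$ with connected spectrum maps to a countable closed $G$-ring.
\end{lemma}

\begin{proof}
We build a sequence $A_0\to A_1\to\cdots$ of countable $G$-rings with connected spectra. Each $A_n$ has countably many finitely presented equivariant algebras up to isomorphism. So we can arrange that each such algebra $P$, for each $n$, is treated at some stage $m\geq n$. At that stage, if $\Spec(P\otimes_{A_n}A_m)$ has a $G$-stable component, let $A_{m+1}$ be its coordinate ring. Otherwise let $A_{m+1}=A_m$.

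The colimit $A$ has connected spectrum. A finitely presented equivariant $A$-algebra has the form $P\otimes_{A_n}A$. If its spectrum has a $G$-stable component, so does that of each $P\otimes_{A_n}A_m$. Hence $P$ maps to $A$ over $A_n$, as required.
\end{proof}

\begin{proof}[Proof of \cref{thm:examples}(1)]
Let $\Z_\Sigma=\Z[1/p:p\notin\Sigma]$. For $p\in\Sigma$, let $A_p$ be the $G$-ring of functions $G\to\Z_\Sigma$ which are constant modulo $p$. Let $A_\Sigma$ be the tensor product of all the $A_p$ over $\Z_\Sigma$.

The spectrum of a finite product $A_{p_1}\otimes\dots\otimes A_{p_n}$ is a union of copies of $\Spec\Z_\Sigma$ indexed by $G^n$. Two copies whose indices differ only in the $i$th place meet over $p_i$. So this spectrum is connected, and therefore so is that of $A_\Sigma$.

Suppose that $A_\Sigma$ maps to a nonzero clarified $G$-ring $A$. The primes outside $\Sigma$ are units in $A$. No $p\in\Sigma$ is a unit in $A$, since $A_p[1/p]=\Coind_e^G\Z_\Sigma[1/p]$ has no map to a nonzero clarified $G$-ring. Thus $\Sigma$ is determined by any such $A$. Both claims follow by taking $R_\Sigma=\FP(A)$, with $A$ given by \cref{lem:existence}.
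\end{proof}

Part (2) rests on a form of Krull's intersection theorem, which holds although $B$ is not Noetherian.

\begin{lemma}\label{lem:krull}
Let $\FP(A)$ be Nullstellensatzian clarified, and let $b,h\in B=A^G$. If $h\in\bigcap_n b^nB$, then $(1-cb)h=0$ for some $c\in B$.
\end{lemma}

\begin{proof}
Let $T=\Spec B[c]/((1-cb)h)$. Its fibre is a line where $h=0$. Elsewhere $b\neq0$ and the fibre is a point. Let $V$ be a valuation domain over $A$. If $b$ is zero or a unit in $V$, then $T$ has a $V$-point. Otherwise $\fq=\bigcap_n b^nV$ is a prime ideal which contains $h$ but not $b$, and $T$ has points over both $V_\fq$ and $V/\fq$. So every specialization in $X$ is a composite of at most two which lift to $T_X$. By \cref{lem:connected,prop:galois}, $T$ has a section.
\end{proof}

\begin{proof}[Proof of \cref{thm:examples}(2)]
Take $\tau\in B$ as in \cref{lem:join}. In the ultrapower of $B$, the class $h$ of the sequence $(\tau^n)_n$ is divisible by every power of $\tau$. Suppose that the ultrapower of $R$ were Nullstellensatzian clarified. Then \cref{lem:krull} would give $(1-c\tau)\tau^n=0$ for some $c\in B$ and some $n\geq1$. So $V(\tau)=D(1-c\tau)$ would be clopen in $S$. But $S$ is connected, and neither $\tau$ nor $1-\tau$ is a unit.
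\end{proof}

By \L o\'s's theorem, it follows that the class of Nullstellensatzian clarified Tambara functors is not first-order axiomatizable.

A metrizable continuum is \emph{circle-like} if every open cover is refined by a circular chain, that is, by an open cover indexed by $\Z/n$ in which distinct members meet exactly when they are adjacent. A \emph{pseudo-solenoid} is a hereditarily indecomposable circle-like continuum with nonzero $\check H^1(-;\Z)$. Fearnley \cite{Fea72} proved that this group determines it up to homeomorphism.

\begin{proof}[Proof of \cref{thm:examples}(3)]
Let $g$ generate $G$. Pass to a component of the given bottom level and tensor with $J$. By \cref{lem:join} we obtain a countable Noetherian $G$-ring $A_0$ with connected spectrum which receives a map from $J$.

We run the construction of \cref{lem:existence} with some additional steps. Every $A_m$ will be Noetherian, and $X_m=\Spec A_m$ will be a connected, Zariski locally trivial $G$-torsor over $S_m=\Spec A_m^G$. We arrange that each finite cover of each $S_n$ by basic opens is also treated at some stage $m\geq n$, in the following way.

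Pull the cover back to the Noetherian space $S_m$, and refine it by connected opens over which $X_m$ is trivial. The sheets over these opens cover the connected space $X_m$. So there is a sequence of sheets $P_0,P_1,\dots,P_\ell=gP_0$ in which consecutive terms meet. By repeating terms we may assume $\ell\geq4$. Define a pattern indexed by $\Z/\ell$: let $W_i$ be the image of $P_i$, let $W_{i-1,i}$ be the image of $P_{i-1}\cap P_i$ for $1\le i\le\ell$, and let the other entries be empty. In any labelling $f_i$ is constant on $P_i$, and
\[
f_0(P_0)=f_1(P_1)=\dots=f_0(P_\ell)=gf_0(P_0).
\]
So the pattern is essential. Let $A_{m+1}$ be the coordinate ring of a $G$-stable component of $T_W\times_{S_m}X_m$, with $T_W$ as in \cref{lem:pattern-scheme}.

The colimit $A$ is countable and closed. The continuum $K=\Max A^G$ is second countable, hence metrizable. Every open cover of $K$ is refined by one which comes from a finite stage. It is therefore refined by one of the covers $U_i=K\cap D(t_i)$, in which only adjacent members can meet.

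All adjacent members do meet. Indeed, $P_i$ defines a section of $\Max A\to K$ over $U_i$. These sections agree on overlaps, except for a translation by $g$ on $U_{\ell-1}\cap U_0$. If some $U_{i-1}\cap U_i$ were empty, we could translate the sections indexed by $i,\dots,\ell-1$ by $g^{-1}$ and obtain a global section. This is impossible, since $\Max A$ is connected. So $K$ is circle-like, and it is hereditarily indecomposable by \cref{thm:structure}.

Computing with circular chains, we see that $\check H^1(K;\Z)$ is a subgroup of $\Q$ whose reduction modulo $p$ is $\check H^1(K;\Z/p)$. The universal Frattini cover of $G$ is $\prod_{p\mid|G|}\Z_p$. By \cref{thm:structure}(4), $\check H^1(K;\Z)$ is therefore $p$-divisible exactly when $p\nmid|G|$. A subgroup of $\Q$ with this property is isomorphic to $\Z[1/p:p\nmid|G|]$.
\end{proof}

\subsection{\texorpdfstring{$\Lambda$}{Lambda}-clarified Tambara functors}\label{subsec:lambda}

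We use two results of Wisdom, valid for any finite group $G$. If $R(G/e)\cong\Coind_H^GA_0$, then $R\cong\Coind_H^GR_0$ for an $H$-Tambara functor $R_0$ with bottom level $A_0$ \cite[Theorem A]{Wis25}. Moreover, $\Coind_H^G$ is an equivalence from $R_0$-algebras to $\Coind_H^GR_0$-algebras \cite[Corollary G]{Wis25}.

\begin{proof}[Proof of \cref{cor:lambda}]
Suppose first that $H$ is minimal in $\Lambda$. For an $H$-Tambara functor $Q$, the bottom level of $\Coind_H^GQ$ has $G\times_H\pi_0(\Spec Q(H/e))$ as its space of components. By \cref{lem:components} and minimality, $\Coind_H^GQ$ is $\Lambda$-clarified if and only if $Q$ is clarified. So Wisdom's equivalence restricts to one between clarified $R_0$-algebras and $\Lambda$-clarified $\Coind_H^GR_0$-algebras. Hence $R_0$ is Nullstellensatzian clarified if and only if $\Coind_H^GR_0$ is Nullstellensatzian $\Lambda$-clarified.

It remains to show that a Nullstellensatzian $\Lambda$-clarified $R$ is coinduced from a minimal member of $\Lambda$. Let $A=R(G/e)$. By \cref{lem:bottom}, every nonzero finitely presented $\Lambda$-clarified equivariant $A$-algebra retracts to $A$. Applying this to $A/d$ shows that the only $G$-fixed idempotents $d$ are $0$ and $1$. So the components of $\Spec A$ form a single orbit $G/H$, with $H\in\Lambda$. Thus $A\cong\Coind_H^GA_0$ with $\Spec A_0$ connected, and $R\cong\Coind_H^GR_0$.

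If $H'\subset H$ lies in $\Lambda$, then $\Coind_{H'}^GA_0$ is a finitely presented $\Lambda$-clarified $A$-algebra. A retraction to $A$ induces a $G$-map $G/H\to G/H'$ on components, so $H'=H$.
\end{proof}

When $\Lambda$ contains every subgroup, its only minimal member is the trivial group, and we recover the theorem of Schuchardt, Spitz and Wisdom. In every other case the minimal members of $\Lambda$ are nontrivial, and \cref{thm:main} applies to each of them.

\begin{thebibliography}{SSW25}

\bibitem[Ban06]{Ban06} P. Bankston, \emph{The Chang--\L o\'s--Suszko theorem in a topological setting}, Arch. Math. Logic 45 (2006).

\bibitem[BK22]{BK22} A. Barto\v{s} and W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem[BSY22]{BSY22} R. Burklund, T. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

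\bibitem[CHR65]{CHR65} S. Chase, D. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965).

\bibitem[DM90]{DM90} L. van den Dries and A. Macintyre, \emph{The logic of Rumely's local-global principle}, J. Reine Angew. Math. 407 (1990).

\bibitem[DO71]{DO71} G. De Marco and A. Orsatti, \emph{Commutative rings in which every prime ideal is contained in a unique maximal ideal}, Proc. Amer. Math. Soc. 30 (1971).

\bibitem[EG82]{EG82} D. Estes and R. Guralnick, \emph{Module equivalences: local to global when primitive polynomials represent units}, J. Algebra 77 (1982).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Fea72]{Fea72} L. Fearnley, \emph{Classification of all hereditarily indecomposable circularly chainable continua}, Trans. Amer. Math. Soc. 168 (1972).

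\bibitem[FJ08]{FJ08} M. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[HK18]{HK18} D. Hoffmann and P. Kowalski, \emph{Existentially closed fields with finite group actions}, J. Math. Log. 18 (2018), arXiv:1604.03581.

\bibitem[KM77]{KM77} J. Krasinkiewicz and P. Minc, \emph{Mappings onto indecomposable continua}, Bull. Acad. Polon. Sci. 25 (1977).

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nak12]{Nak12} H. Nakaoka, \emph{Ideals of Tambara functors}, Adv. Math. 230 (2012).

\bibitem[PS90]{PS90} A. Prestel and J. Schmid, \emph{Existentially closed domains with radical relations}, J. Reine Angew. Math. 407 (1990).

\bibitem[Ric26]{Ric26} B. Richter, \emph{Galois and separable extensions of Tambara functors}, arXiv:2607.04411.

\bibitem[Rob56]{Rob56} A. Robinson, \emph{Complete theories}, North-Holland, 1956.

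\bibitem[Rum86]{Rum86} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. 368 (1986).

\bibitem[Sj\"o05]{Sjo05} N. Sj\"ogren, \emph{The model theory of fields with a group action}, research report, Stockholm University, 2005.

\bibitem[SSW25]{SSW25} J. Schuchardt, B. Spitz and N. Wisdom, \emph{Algebraically closed fields in equivariant algebra}, arXiv:2505.05539.

\bibitem[Tam93]{Tam93} D. Tambara, \emph{On multiplicative transfer}, Comm. Algebra 21 (1993).

\bibitem[Wis25]{Wis25} N. Wisdom, \emph{Clarification and coinduction of Tambara functors}, arXiv:2505.08066.

\end{thebibliography}

\end{document}
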